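\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}

\title[Preduals of vector-valued Lipschitz spaces]{The unique predual problem for spaces of vector-valued Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complete metric spaces $M$ for which $\Lip_0(M,X^*)$ has a strongly unique predual whenever $X^*$ has one. They are the spaces in which the points that cannot be bypassed between two given points always form a set of length zero. For every other $M$, strong uniqueness holds exactly when it holds for $L_1(X)^*$, and we show that this can fail. We also prove that $\Lip_0(M,E)$ can be a dual space without $E$ being one if and only if $M$ is an $\R$-tree. In particular, the space of bounded operators on $L_1$ is isometric to a dual space.
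\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real, and $E$ and $X$ denote nonzero Banach spaces. The letter $M$ stands for a complete metric space with a base point $0$ and at least one other point. Completeness is no restriction, since Lipschitz maps extend to the completion. We write $B(x,r)$ for an open ball in $M$ and, for $u,v\in M$ and $\delta>0$, we put
\begin{align*}
[u,v]&=\{z\in M\colon d(u,z)+d(z,v)=d(u,v)\},\\
[u,v]_\delta&=\{z\in M\colon d(u,z)+d(z,v)<d(u,v)+\delta\}.
\end{align*}
Lebesgue measure is denoted by $\lambda$, and $L_1=L_1[0,1]$.

The Lipschitz maps $f\colon M\to E$ with $f(0)=0$, normed by the Lipschitz constant, form the Banach space $\Lip_0(M,E)$. Its isometry class does not depend on the base point. It coincides with the operator space $\cL(\F(M),E)$, where the Lipschitz-free space $\F(M)$ is the closed span of the evaluations $\delta_x$ in the dual of $\Lip_0(M)=\Lip_0(M,\R)$. Hence
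\[
\Lip_0(M,X^*)=\bigl(\F(M)\pten X\bigr)^*.
\]
For $M=[0,1]$, the tensor product is the Bochner space $L_1(X)$.

\begin{Def}
A \emph{predual} of a Banach space $Z$ is a closed subspace $Y$ of $Z^*$ such that the canonical map $Z\to Y^*$ is a surjective isometry. If $Z$ has a predual, we call it a \emph{dual space}. A Banach space is a \emph{strongly unique predual} if it is the only predual of its dual.
\end{Def}

Grothendieck \cite{Gr} proved that $L_1$ is a strongly unique predual; see \cite{G} for the general theory. Weaver asked whether the predual of $\Lip_0(M)$ is always unique. His published partial solution contained a gap (see \cite{W} and \cite{AV}), and the problem was recently solved by Aliaga, C\'uth, and Vico \cite{ACV}: every $\F(M)$ is a strongly unique predual. We treat the vector-valued problem, which has two parts.
\begin{enumerate}[(Q1)]
\item If $X$ is a strongly unique predual, is $\F(M)\pten X$ one as well?
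\item If $\Lip_0(M,E)$ is a dual space, is $E$ one as well?
\end{enumerate}
To our knowledge, both questions have been open even for $M=[0,1]$. For this $M$, Cambern and Greim \cite{CG} answered (Q1) positively when $X$ is reflexive. Godefroy and Saphar \cite{GS} proved uniqueness for spaces of operators under Radon--Nikod\'ym type assumptions on both factors. Gardella and Thiel \cite{GT} showed that the preduals of $\cL(W,E)$ which respect the right action of $\cL(W)$ correspond to the preduals of $E$; this does not decide (Q2), where the predual is arbitrary.

We answer both questions for every $M$. A \emph{chain} from $x$ to $y$ is a finite sequence $x=z_0,z_1,\dots,z_n=y$ in $M$. Its \emph{links} are the pairs $(z_{i-1},z_i)$, and its length is $\sum_i d(z_{i-1},z_i)$.

\begin{Def}
For $x\neq y$, the \emph{bottleneck set} $S(x,y)$ consists of the points $p\in M$ such that every chain from $x$ to $y$ has a link $(u,v)$ with $p\in[u,v]$. We say that $M$ has the \emph{null bottleneck property} (NBP) if, for all $x\ne y$,
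\[
\lambda\bigl(\{d(x,p)\colon p\in S(x,y)\}\bigr)=0.
\]
\end{Def}

\noindent
The set $S(x,y)$ is isometric to a compact subset of $\R$ (Lemma \ref{bottle}). It lies on every path from $x$ to $y$, as one sees by cutting the path into short links. So circles, closed convex sets of dimension at least $2$, and purely $1$-unrectifiable spaces have the NBP. Compact subsets of $\R$ of positive measure do not.

Our main tool comes from Ostrak's characterisation of the weak$^*$ symmetric strong diameter $2$ property of $\Lip_0(M)$ \cite[Theorem 2.1]{O}. There, a function is made constant on two balls, so that a bump supported on the balls can be added with either sign without increasing the norm. Conversely, $\|h\pm g\|\le1$ forces $g$ to be almost constant on any pair of points where $h$ is steep. We apply the first step to a net and the second to its limit. This is possible because the condition $\|h\pm g\|\le 1$ is weak$^*$ closed for every predual, a fact that Weaver \cite{W} used for convex metric spaces.

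Section \ref{sec2} contains the positive results. Theorem \ref{main} answers (Q1) affirmatively if $M$ has the NBP, and reduces it to $L_1(X)$ otherwise. Theorem \ref{dual} answers (Q2) affirmatively if $M$ is not an $\R$-tree. We do not use \cite{ACV}. Its theorem is the case $X=\R$ of Theorem \ref{main}, and for that case we claim no novelty.

Section \ref{sec3} shows that the answers are negative for all remaining $M$. Example \ref{ex1} is a strongly unique predual $X$ such that $L_1(X)^*$ has two nonisomorphic preduals. Thus strong uniqueness is not preserved by projective tensor products. Example \ref{ex2} shows that $\cL(L_1)$ is a dual space.

\section{Main results}\label{sec2}

\begin{Teo}\label{main}
For every $M$ and $X$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\F(M)\pten X$ is a strongly unique predual;
\item $L_1(X)$ is a strongly unique predual, or $M$ has the NBP and $X$ is a strongly unique predual.
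\end{enumerate}
\end{Teo}

\begin{Teo}\label{dual}
If $M$ is not an $\R$-tree and $\Lip_0(M,E)$ is a dual space, then $E$ is a dual space.
\end{Teo}

We use three standard facts. Let $Y$ be a predual of $Z$, and let $\tau=\sigma(Z,Y)$.
\begin{enumerate}[(P1)]
\item No predual of $Z$ is properly contained in another.
\item A subspace $I$ of $Z$ is $\tau$-closed as soon as it contains the $\tau$-limits of all nets in its unit ball (Krein--\v Smulian). In that case $Y\cap I^\perp$ is a predual of $Z/I$.
\item Every $M$-projection on $Z$ is the adjoint of an $L$-projection on $Y$ \cite[Theorem I.1.9]{HWW}.
\end{enumerate}
In the next lemma and in Proposition \ref{kernel}, $Z=\Lip_0(M,E)$ and $\tau$ comes from an arbitrary predual of $Z$.

\begin{Lem}\label{pm}
Let $u\ne v$ be points of $M$, and let $(f_\alpha)$ be a net in $B_Z$ with $\tau$-limit $g$.
\begin{enumerate}[\upshape (a)]
\item If, for some $\delta>0$, all $f_\alpha$ vanish on $[u,v]_\delta$, then $g(u)=g(v)$.
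\item If $0<4r<d(u,v)$, and all $f_\alpha$ vanish at $u$, at $v$, and outside $B(u,r)\cup B(v,r)$, then $\|g(u)-g(v)\|\le4r$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a Lipschitz function $h\colon M\to\R$, let $D(h)$ be the set of $f\in Z$ such that
\begin{equation}\label{room}
|h(z)-h(w)|+\|f(z)-f(w)\|\le d(z,w)\qquad\text{for all }z,w\in M.
\end{equation}
This says that $\|(h-h(0))e\pm f\|\le1$ for every unit vector $e\in E$. So $D(h)$ is an intersection of closed balls, and it is $\tau$-closed. Write $\ell=d(u,v)$.

(a). We use the function, going back to \cite{IKW},
\[
h(z)=\frac{\ell\,d(z,u)}{d(z,u)+d(z,v)}.
\]
Let $a,b$ be the distances from $z$ to $u,v$, and let $a',b'$ be those from $w$. Then $|ab'-a'b|\le(a+b)d(z,w)$, and likewise with $a'+b'$ in place of $a+b$. Hence
\[
|h(z)-h(w)|=\frac{\ell\,|ab'-a'b|}{(a+b)(a'+b')}\le\frac{\ell\,d(z,w)}{\max\{a+b,a'+b'\}}.
\]
The right-hand side is at most $d(z,w)$. It is at most $\frac{\ell}{\ell+\delta}d(z,w)$ unless both points lie in $[u,v]_\delta$. Therefore $\frac{\delta}{\ell+\delta}f_\alpha\in D(h)$, and so $\frac{\delta}{\ell+\delta}g\in D(h)$. As $h(v)-h(u)=\ell$, we get $g(u)=g(v)$.

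(b). The $1$-Lipschitz function
\[
h(z)=\min\bigl\{(d(u,z)-2r)^+,\ \ell-4r\bigr\}
\]
equals $0$ on $B(u,2r)$ and $\ell-4r$ on $B(v,2r)$. We check \eqref{room} for $f=f_\alpha$. Note that $\|f(z)\|\le r$ for all $z$. We may assume that $h(z)\ne h(w)$ and $f(z)\ne0$, so that $z\in B(c,r)$ for some $c\in\{u,v\}$. If $f(w)\neq0$, then $w$ lies in the other ball, and the left-hand side of \eqref{room} is at most $\ell-4r+2r\le d(z,w)$. If $f(w)=0$, then \eqref{room} follows from
\[
|h(z)-h(w)|\le d(c,w)-2r\le d(z,w)-r.
\]
Thus $g\in D(h)$, and \eqref{room} for the pair $u,v$ gives the claim.
\end{proof}

The next lemma replaces geodesics, which $M$ need not have. Subdivisions of this kind also appear in \cite{V}.

\begin{Lem}\label{compact}
Let $x,y\in M$. There is a compact set $K\subset M$ with the following property: for every open $O\supset K$, there are a chain from $x$ to $y$ and a $\delta>0$ such that $[u,v]_\delta\subset O$ for each link $(u,v)$.
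\end{Lem}

\begin{proof}
Call a pair $(u,v)$ \emph{$\eta$-tight} if $[u,v]_\delta\subset B(u,\eta)\cup B(v,\eta)$ for some $\delta>0$. Fix $\eta>0$. We claim that, for all $u,v\in M$ and $\varepsilon>0$, there is a chain from $u$ to $v$ with $\eta$-tight links and length less than $d(u,v)+\varepsilon$.

We use induction on an integer $k$ with $d(u,v)<k\eta/2$. If $(u,v)$ is $\eta$-tight, as it is when $k=1$, there is nothing to prove. Otherwise, let $\delta=\min\{\eta/2,\varepsilon/3\}$ and choose $z\in[u,v]_\delta$ at distance at least $\eta$ from both $u$ and $v$. Then $d(u,z)$ and $d(z,v)$ are less than $(k-1)\eta/2$. Applying the induction hypothesis to both pairs, with $\varepsilon/3$, proves the claim.

Starting from the chain $x,y$ and subdividing links, we obtain chains $C_1,C_2,\dots$ from $x$ to $y$, each refining the previous one. We arrange that $C_n$ has $\frac1n$-tight links and length less than $d(x,y)+1$. Any $j$ points of $\bigcup_nC_n$ with mutual distances at least $\varepsilon$ lie in a single $C_n$, so $(j-1)\varepsilon<d(x,y)+1$. Hence the closure $K$ of $\bigcup_nC_n$ is compact. An open set $O\supset K$ contains the $\frac1n$-neighbourhood of $K$ for some $n$, and then $C_n$ is the required chain.
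\end{proof}

\begin{Prop}\label{kernel}
If $S(x,y)=\{x,y\}$, then $I(x,y)=\{f\in Z\colon f(x)=f(y)\}$ is $\tau$-closed.
\end{Prop}

\begin{proof}
We may take $x$ as the base point. Let $(f_\alpha)$ be a net in $B_Z\cap I(x,y)$ with $\tau$-limit $g$, and let $0<4r<d(x,y)$. By (P2), it is enough to prove that $\|g(x)-g(y)\|\le12r$.

Say that a set $A\subset M$ is \emph{bypassed} if there are a chain from $x$ to $y$ and a $\delta>0$ such that $[u,v]_\delta\cap A=\emptyset$ for each link $(u,v)$. A point $p\notin\{x,y\}$ is not in $S(x,y)$, so some chain satisfies $d(u,p)+d(p,v)>d(u,v)$ for each of its links. By continuity, a small ball around $p$ is bypassed.

Let $K$ be given by Lemma \ref{compact}. By compactness, there are bypassed balls $B(p_j,r_j)$, $j=1,\dots,n$, such that $K$ is contained in the open set
\[
O=B(x,r/2)\cup B(y,r/2)\cup\bigcup_{j=1}^nB(p_j,r_j/2).
\]
By the choice of $K$, the set $M\setminus O$ is bypassed too.

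Choose a $\frac2r$-Lipschitz function $\psi_0\colon M\to[0,1]$ that equals $1$ on $B(x,r/2)\cup B(y,r/2)$ and vanishes outside $B(x,r)\cup B(y,r)$. For $1\le j\le n$, choose a Lipschitz function $\psi_j\colon M\to[0,1]$ that equals $1$ on $B(p_j,r_j/2)$ and vanishes outside $B(p_j,r_j)$. Put
\[
\varphi_j=\psi_j\prod_{i<j}(1-\psi_i)\quad(0\le j\le n),\qquad
\varphi_{n+1}=\prod_{i\le n}(1-\psi_i).
\]
These functions sum to $1$, and $\varphi_0,\dots,\varphi_n$ are Lipschitz with bounded support. So multiplication by each $\varphi_j$ is a bounded operator on $Z$. After passing to a subnet, $\varphi_jf_\alpha$ has a $\tau$-limit $g_j$ for every $j$, and $g=\sum_jg_j$.

For $j\ge1$, the function $\varphi_j$ vanishes outside a bypassed set. Applying Lemma \ref{pm}(a) to each link of the corresponding chain, we get $g_j(x)=g_j(y)$. On $B(x,r)\cup B(y,r)$ we have $\|f_\alpha(z)\|\le r$, so $\|\varphi_0f_\alpha\|\le3$. Lemma \ref{pm}(b) now gives $\|g_0(x)-g_0(y)\|\le12r$.
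\end{proof}

It remains to deal with pairs whose bottleneck set is larger. The decomposition in (b) and (c) below is modelled on Godard's description of free spaces over subsets of $\R$ \cite{Gd}.

\begin{Lem}\label{bottle}
Let $x\neq y$, $\ell=d(x,y)$, and $S=S(x,y)$. Put
\[
\rho(z)=\tfrac12\bigl(d(x,z)-d(y,z)+\ell\bigr),\quad z\in M,\qquad T=\rho(S).
\]
\begin{enumerate}[\upshape (a)]
\item On $S$, the map $\rho$ equals $d(x,\cdot)$ and is an isometry. The set $T$ is compact, and $\{0,\ell\}\subset T\subset[0,\ell]$.
\item Let $(\rho(p_k),\rho(q_k))$, with $p_k,q_k\in S$, be the components of $[0,\ell]\setminus T$. Then $S(p_k,q_k)=\{p_k,q_k\}$ for every $k$.
\item There is an $L$-summand $V$ of $\F(M)$, isometric to $L_1(T,\lambda)$, that contains
\[
\mu=\delta_y-\delta_x-\sum_k(\delta_{q_k}-\delta_{p_k}).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a). The set $S$ is closed and $\{x,y\}\subset S\subset[x,y]$, so $\rho=d(x,\cdot)$ on $S$. For $p,q\in S$, the chain $x,p,y$ shows that $q\in[x,p]$ or $q\in[p,y]$. In both cases $|\rho(p)-\rho(q)|=d(p,q)$. Since $S$ is complete, $T$ is compact.

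(b). Let $p\in S$. If a chain from $x$ to $y$ has $p\in[z_{i-1},z_i]$, then $z_0,\dots,z_{i-1},p$ is a chain from $x$ to $p$, and $[z_{i-1},p]\subset[z_{i-1},z_i]$. Hence $S(x,p)\subset S$ if $p\ne x$. By symmetry, $S(p,y)\subset S$ if $p\ne y$.

Prefixing $x$ to a chain from $p_k$ to $y$ adds only the segment $[x,p_k]$, which does not contain $q_k$. So $q_k\in S(p_k,y)$, and therefore $S(p_k,q_k)\subset S(p_k,y)\subset S$. Finally, $S\cap[p_k,q_k]=\{p_k,q_k\}$ by (a).

(c). The function $\rho\colon M\to[0,\ell]$ is $1$-Lipschitz. We first note that
\begin{equation}\label{between}
p\in S\ \text{ and }\ \rho(u)<\rho(p)<\rho(v)\quad\Longrightarrow\quad p\in[u,v].
\end{equation}
Indeed, $p\in[x,u]$ would give $\rho(u)\ge\rho(p)$, and $p\in[v,y]$ would give $\rho(v)\le\rho(p)$. So \eqref{between} follows by considering the chain $x,u,v,y$.

Take $x$ as the base point. For $f\in\Lip_0(M)$, let $\bar f\colon[0,\ell]\to\R$ satisfy $\bar f\circ\rho=f$ on $S$ and be affine on the closure of each component of $[0,\ell]\setminus T$. Define contractions $R\colon\Lip_0(M)\to L_\infty(T)$ and $J\colon L_\infty(T)\to\Lip_0(M)$ by
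\[
Rf=\bar f'|_T,\qquad (J\phi)(z)=\int_{T\cap[0,\rho(z)]}\phi\,d\lambda.
\]
Then $RJ$ is the identity. So $P=JR$ is a contractive projection whose range is isometric to $L_\infty(T)$.

Let $g=f-Pf$, let $\rho(u)\le\rho(v)$, and put $m=\lambda(T\cap[\rho(u),\rho(v)])$. We claim that
\begin{equation}\label{split}
\begin{aligned}
|Pf(v)-Pf(u)|&\le\|Pf\|\,m,\\
|g(v)-g(u)|&\le\|f\|\bigl(d(u,v)-m\bigr).
\end{aligned}
\end{equation}
The first inequality is clear, and so is the second if $m=0$. For $0<\varepsilon<m$, choose $p,q\in S$ with $\rho(u)<\rho(p)<\rho(q)<\rho(v)$ and $\lambda(T\cap[\rho(p),\rho(q)])>m-\varepsilon$. By \eqref{between}, $d(u,v)=d(u,p)+d(p,q)+d(q,v)$. Moreover,
\begin{gather*}
|g(q)-g(p)|=\Bigl|\int_{[\rho(p),\rho(q)]\setminus T}\bar f'\,d\lambda\Bigr|\le\|f\|\bigl(d(p,q)-m+\varepsilon\bigr),\\
|g(p)-g(u)|+|g(v)-g(q)|\le\|f\|\bigl(d(u,p)+d(q,v)+\varepsilon\bigr).
\end{gather*}
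Adding these and letting $\varepsilon\to0$ proves \eqref{split}.

In particular, $\|g\|\le\|f\|$. Since $Pg=0$, the second inequality in \eqref{split} also holds with $\|g\|$ in place of $\|f\|$. Adding it to the first gives $\|f\|=\max\{\|Pf\|,\|g\|\}$. By (P3), $P$ is the adjoint of an $L$-projection on $\F(M)$. The range $V$ of that projection has dual $L_\infty(T)$, so $V$ is isometric to $L_1(T,\lambda)$ by \cite{Gr}. The series defining $\mu$ converges absolutely, and $\mu(f)=\int_TRf\,d\lambda=\mu(Pf)$. Hence $\mu\in V$.
\end{proof}

We shall also use that, for $p\ne q$, the map $f\mapsto(f(q)-f(p))/d(p,q)$ identifies $\Lip_0(M,E)/I(p,q)$ isometrically with $E$. Indeed, it is a contraction with the contractive right inverse $e\mapsto(d(p,\cdot)-d(p,0))e$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $Z=\Lip_0(M,X^*)$.

(i)$\Rightarrow$(ii). Let $X'$ be a predual of $X^*$. Then $\F(M)\pten X'$ is a predual of $Z$, so it equals $\F(M)\pten X$. Thus, for $\xi\in X'$ and $z\in M\setminus\{0\}$, the functional $f\mapsto\xi(f(z))$ is weak$^*$ continuous. Composing it with the weak$^*$ continuous map $X^*\ni e\mapsto d(0,\cdot)e$ shows that $\xi\in X$. By (P1), $X'=X$. So $X$ is a strongly unique predual.

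If $M$ fails the NBP, then Lemma \ref{bottle} gives $\F(M)=V\oplus_1W$ with $V$ isometric to $L_1$. Hence
\begin{equation}\label{sum}
\F(M)\pten X=(V\pten X)\oplus_1(W\pten X).
\end{equation}
A second predual of $(V\pten X)^*=L_1(X)^*$ would give a second predual of $Z$. So $L_1(X)$ is a strongly unique predual.

(ii)$\Rightarrow$(i). In both cases of (ii), $X$ is a strongly unique predual; in the first case, apply the previous part to $[0,1]$. Let $Y$ be a predual of $Z$, let $x\neq y$, and use the notation of Lemma \ref{bottle}.

By Proposition \ref{kernel}, each $I(p_k,q_k)$ is $\sigma(Z,Y)$-closed. By (P2), $Y\cap I(p_k,q_k)^\perp$ is a predual of $Z/I(p_k,q_k)=X^*$, so it is $X$. This means that
\[
(\delta_{q_k}-\delta_{p_k})\otimes\xi\in Y\qquad\text{for all }\xi\in X.
\]
If $\lambda(T)=0$, then $\mu=0$. Otherwise $M$ fails the NBP, so $V\pten X=L_1(X)$ is a strongly unique predual. Applying (P3) to the dual of \eqref{sum}, we get $V\pten X\subset Y$. In both cases $\mu\otimes\xi\in Y$.

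It follows that $(\delta_y-\delta_x)\otimes\xi\in Y$ for all $x,y\in M$ and $\xi\in X$. These elements span a dense subspace of $\F(M)\pten X$, so $Y=\F(M)\pten X$ by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Suppose that $T=[0,\ell]$ in Lemma \ref{bottle} for all $x\ne y$. Then $S(x,y)$ is a geodesic arc from $x$ to $y$. It lies on every path from $x$ to $y$, so it is the only arc between these points. Hence $M$ is an $\R$-tree, contrary to the assumption.

By Lemma \ref{bottle}(b), there are therefore $p\ne q$ with $S(p,q)=\{p,q\}$. By Proposition \ref{kernel} and (P2), the quotient $\Lip_0(M,E)/I(p,q)=E$ is a dual space.
\end{proof}

For the classical ranges, no condition on $M$ is needed.

\begin{Cor}\label{cor}
The space $\F(M)\pten X$ is a strongly unique predual for every $M$ in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item $X$ has the Radon--Nikod\'ym property;
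\item $X$ is a separable predual of a von Neumann algebra;
\item $X=\F(M_1)\pten\cdots\pten\F(M_k)$.
\end{enumerate}
In particular, complex-valued Lipschitz spaces have strongly unique preduals.
\end{Cor}

\begin{proof}
(a). The case $X=\R$ follows from Theorem \ref{main} and \cite{Gr}. For general $X$ we argue in the spirit of \cite{GS}. Let $Y$ be a predual of $Z=\Lip_0(M,X^*)$, and let $\xi\in B_X$ be strongly exposed by a unit vector $e\in X^*$. By \v Smulian's lemma, there is a function $\omega$ with $\omega(t)\to0$ as $t\to0^+$ such that
\[
\|se+tv\|\le1+t\omega(t)\qquad\text{if } |s|\le1,\ v\in B_{X^*},\ v(\xi)=0.
\]
Write $f_\xi=\langle f(\cdot),\xi\rangle$ and $I=\{f\in Z\colon f_\xi=0\}$. Then $\|he+tf\|\le1+t\omega(t)$ for all $h\in B_{\Lip_0(M)}$ and $f\in B_I$. The same inequality holds for each $g$ in the $\sigma(Z,Y)$-closure of $B_I$. Hence $\|h+tg_\xi\|\le1+t\omega(t)$ for all such $h$, which forces $g_\xi=0$.

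So $I$ is $\sigma(Z,Y)$-closed. Since $Z/I=\Lip_0(M)$ isometrically, the scalar case gives $\F(M)\otimes\xi\subset Y$. The strongly exposed points of $B_X$ span a dense subspace of $X$, and (P1) applies. The last assertion of the corollary is the case $X=\ell_2^2$, because the real parts of a complex predual form a real predual.

(b). Here $L_1(X)$ is again a separable predual of a von Neumann algebra, so it is $L$-embedded. By Pfitzner's theorem \cite{P}, it has property (X) of Godefroy and Talagrand, and is therefore a strongly unique predual.

(c). Suppose that $L_1(X)$ is a strongly unique predual. Since $L_1(L_1(X))$ is isometric to $L_1(X)$, Theorem \ref{main} shows that $\F(M_1)\pten L_1(X)=L_1(\F(M_1)\pten X)$ is one too. Now use induction, starting from $X=\R$, and apply Theorem \ref{main} once more.
\end{proof}

\section{Examples}\label{sec3}

Both examples use random measures on the circle $\T=\R/\mathbb{Z}$, equipped with Lebesgue measure. Let $\cR$ be the space of weak$^*$ measurable maps $s\mapsto\nu_s$ from $\T$ to $C(\T)^*$, modulo null sets, for which
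\[
N(\nu)\colon s\mapsto\|\nu_s\|
\]
is integrable. By disintegration, $\cR$ is the band of measures $\nu$ on $\T^2$ for which the first marginal of $|\nu|$ is absolutely continuous. The density of this marginal is $N(\nu)$.

For separable $X$, the dual of $L_1(X)$ is the space of essentially bounded weak$^*$ measurable maps into $X^*$, with the essential supremum norm. In particular,
\begin{equation}\label{rep}
\cL(L_1,C(\T)^*)=L_1(C(\T))^*=\{\nu\in\cR\colon N(\nu)\in L_\infty\},
\end{equation}
with norm $\|N(\nu)\|_\infty$.

Our first example shows that the NBP cannot be omitted from Theorem \ref{main}. The norm is designed so that every weak$^*$ null sequence of measures is detected by any predual. However, no fixed measure detects an atom at a random point.

\begin{Ex}\label{ex1}
There is a strongly unique predual $X_1$ such that $L_1(X_1)^*$ is isometric to the dual of a space not isomorphic to $L_1(X_1)$.

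Let $\Gamma$ be the set of all weak$^*$ null sequences $\gamma=(\kappa_{\gamma,n})_{n\ge1}$ in the unit ball of $C(\T)^*$. Let $H$ be the Hilbert space with orthonormal basis $(e_{\gamma,n})_{\gamma\in\Gamma,\,n\ge0}$. Put
\[
\kappa_{\gamma,0}=0,\qquad v_{\gamma,0}=2e_{\gamma,0},\qquad v_{\gamma,n}=2e_{\gamma,0}+e_{\gamma,n}\quad(n\ge1).
\]
We abbreviate $(\gamma,n)$ to $i$. Let $A_1=C(\T)$ and $A_2=C(\T)\oplus_\infty c_0(\T)$, where $c_0(\T)$ is taken over $\T$ as a discrete set. Measures act on $A_2$ through the first summand. For $j=1,2$, let $X_j$ be $A_j\oplus H$ with the equivalent norm
\[
\|(a,h)\|=\max\Bigl\{\|a\|+\|h\|,\ \sup_i|\kappa_i(a)+\langle v_i,h\rangle|\Bigr\}.
\]
The dual unit ball contains $B_{A_j^*}\times B_H$ and all the points $(\kappa_i,v_i)$.

\smallskip
\emph{Step 1: $X_1$ is a strongly unique predual.}
Let $Y$ be a predual of $X_1^*$, with weak$^*$ topology $\tau$. The unit ball of the subspace $I=A_1^*\times\{0\}$ is $B_{A_1^*}\times\{0\}$. If $(\kappa,w)$ lies in the $\tau$-closure of this ball, then $\|(\kappa,w+k)\|\le1$ for every $k\in B_H$. Let $k$ be a unit vector with all coordinates at most $1/3$ in modulus. Then $(0,k)$ has norm $1$ in $X_1$, and evaluating at it gives $\langle w,k\rangle\le0$. Such vectors $k$ form a symmetric set with dense span, so $w=0$. Thus $I$ is $\tau$-closed. Since $X_1^*/I$ is reflexive, (P2) shows that the coordinate map $X_1^*\to H$ is $\tau$-to-weak continuous.

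Fix $\gamma\in\Gamma$. Every $\tau$-cluster point of $(\kappa_{\gamma,n},v_{\gamma,n})_{n\geq1}$ now has the form $(\kappa,2e_{\gamma,0})$ and norm at most $1$. We show that $\kappa=0$. Given $a\in B_{A_1}$ and $\varepsilon>0$, choose $m$ with $|\kappa_{\gamma,n}(a)|\le\varepsilon$ for $n>m$. For small $t>0$, the definition of the norm gives
\[
\Bigl\|\Bigl(ta,\ e_{\gamma,0}-t\sum_{n=1}^me_{\gamma,n}\Bigr)\Bigr\|\le2+t\varepsilon.
\]
Evaluating $(\kappa,2e_{\gamma,0})$ at this vector yields $\kappa(a)\le\varepsilon$. Hence $\kappa=0$.

By compactness, $(\kappa_{\gamma,n},v_{\gamma,n})\to(0,2e_{\gamma,0})$ in $\tau$. Since $(0,e_{\gamma,n})\to0$ weakly, $(\kappa_{\gamma,n},0)\to0$ in $\tau$. So every element of $Y$ is weak$^*$ sequentially continuous on $C(\T)^*$. As $C(\T)$ is separable, it is given there by an element of $C(\T)$. On $H$ it is given by an element of $H$. Thus $Y\subset X_1$, and $Y=X_1$ by (P1).

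\smallskip
\emph{Step 2: the dual norm.}
Fix countable subsets of $\Gamma$ and $\T$. Let $X_0=A_0\oplus H_0$ be the separable subspace of $X_j$ obtained by restricting the coordinates in $H$ and in $c_0(\T)$ to these subsets. The coordinate projection onto $X_0$ has norm $1$. In the norm of $X_0$, only the indices $i=(\gamma,n)$ with $\gamma$ in the chosen subset matter, and we keep only these. Then, for $(a^*,w)\in X_0^*$,
\begin{equation}\label{norm}
\|(a^*,w)\|=\inf_c\Bigl(\sum_i|c_i|+\max\Bigl\{\Bigl\|a^*-\sum_ic_i\kappa_i\Bigr\|,\Bigl\|w-\sum_ic_iv_i\Bigr\|\Bigr\}\Bigr),
\end{equation}
where $c$ runs over the countably many finitely supported rational families.

The inequality $\le$ is the triangle inequality. For the converse, consider the norming set
\[
D=(B_{A_0^*}\times B_{H_0})\cup\bigcup_i\{\pm(\kappa_i,v_i)\}.
\]
It is weak$^*$ compact. Indeed, for fixed $\gamma$ the points $(\kappa_{\gamma,n},v_{\gamma,n})$ converge to $(\kappa_{\gamma,0},v_{\gamma,0})$, while points with distinct $\gamma$ can cluster only in $B_{A_0^*}\times\{0\}$. So each element of $B_{X_0^*}$ is the barycentre of a probability measure on $D$. It therefore equals $\sum_ic_i(\kappa_i,v_i)+(b^*,k)$ with $\sum_i|c_i|+\max\{\|b^*\|,\|k\|\}\le1$. Approximating $(c_i)$ in $\ell_1$ proves \eqref{norm}.

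The spaces $H$ and $\ell_1(\T)$ have the Radon--Nikod\'ym property. So a functional on $L_1(X_1)$ is a pair $(\nu,w)$, with $\nu$ as in \eqref{rep} and $w$ in the Bochner space $L_\infty(H)$. A functional on $L_1(X_2)$ has a further component in $L_\infty(\ell_1(\T))$. The Bochner components involve only countably many coordinates, so the functional factors through the projection onto some $L_1(X_0)$. Its norm is therefore the essential supremum of the pointwise values of \eqref{norm}.

\smallskip
\emph{Step 3: $L_1(X_1)^*$ and $L_1(X_2)^*$ are isometric.}
The graphs $G_b=\{(s,s+b)\colon s\in\T\}$, $b\in\T$, are disjoint, so each $\nu\in\cR$ charges only countably many of them. Let $\cR'$ consist of the $\nu\in\cR$ with $|\nu|(G_b)=0$ for all $b$. Every $\nu\in\cR$ has a unique decomposition
\[
\nu_s=\nu_s'+\sum_{b\in\T}\alpha_b(s)\delta_{s+b},\qquad\nu'\in\cR',\quad\sum_b\|\alpha_b\|_{L_1}<\infty,
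\]
and $N(\nu)=N(\nu')+\sum_b|\alpha_b|$ almost everywhere.

Reindex the family $(\alpha_b)$ by a bijection from $\T$ onto two disjoint copies of $\T$. Use the first copy for the atoms $\delta_{s+b}$ and the second for the coordinates of $\ell_1(\T)$. This defines a linear bijection
\[
U\colon\cR\to\cR\oplus L_1(\ell_1(\T))
\]
which is the identity on $\cR'$ and satisfies $\|(U\nu)_s\|_{A_2^*}=\|\nu_s\|$ almost everywhere.

A measure on $\T$ has only countably many atoms, so every constant map $s\mapsto\kappa$ belongs to $\cR'$. Hence, for each $c$,
\[
\Bigl\|(U\nu)_s-\sum_ic_i\kappa_i\Bigr\|=\Bigl\|\nu_s-\sum_ic_i\kappa_i\Bigr\|\qquad\text{for almost every }s.
\]
By Step 2, $(\nu,w)\mapsto(U\nu,w)$ is an isometry from $L_1(X_1)^*$ onto $L_1(X_2)^*$.

\smallskip
\emph{Step 4: $L_1(X_1)$ and $L_1(X_2)$ are not isomorphic.}
The second space contains $c_0(\T)$. The first is isomorphic to $L_1(C(\T))\oplus L_1(H)$. An operator from $c_0(\T)$ into the separable space $L_1(C(\T))$ vanishes on all but countably many unit vectors. So a copy of $c_0(\T)$ in $L_1(X_1)$ would give a copy of $c_0$ in $L_1(H)$. This is impossible, since $L_1(H)$ has cotype $2$.
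\end{Ex}

By Theorem \ref{main} and Example \ref{ex1}, \emph{the answer to \textup{(Q1)} is positive for all $X$ if and only if $M$ has the NBP.} The space $X_1$ is nonseparable, and we do not know whether a separable example exists.

The second example shows that Theorem \ref{dual} is sharp. Recall that $L_1$ is not even isomorphic to a dual space. The argument is a fibrewise classification of $L$-spaces, of the kind used for injective Banach lattices in \cite{H}.

\begin{Ex}\label{ex2}
The space $\cL(L_1)$ is isometric to $L_1(C(\T))^*$. Moreover, $\Lip_0(M,L_1)$ is a dual space for every $\R$-tree $M$.

Let $\cR_0$ be the band of those $\nu\in\cR$ for which the second marginal of $|\nu|$ is also absolutely continuous. In \eqref{rep}, the operator corresponding to $\nu$ is $\phi\mapsto\int\phi(s)\nu_s\,ds$. It takes values in $L_1(\T)$ exactly when $|\nu|(\T\times B)=0$ for every null set $B$, that is, when $\nu\in\cR_0$ (cf.\ \cite{K}). So it suffices to find a linear bijection from $\cR_0$ onto $\cR$ that preserves $N$.

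Equip $\mathcal{P}=L_1(\T)$ with $N(\phi)=|\phi|$, and $\mathcal{Q}=L_1(\T^2)$ with $N(\phi)=\int|\phi(\cdot,t)|\,dt$. All direct sums below are $\ell_1$-sums, on which $N$ is the sum of its values on the components. We write $\cong$ if there is a linear bijection preserving $N$. We show that both $\mathcal{B}=\cR$ and $\mathcal{B}=\cR_0$ satisfy
\begin{equation}\label{class}
\mathcal{B}\cong\ell_1(\mathfrak{c};\mathcal{P})\oplus\ell_1(\mathfrak{c};\mathcal{Q}),
\end{equation}
where $\mathfrak c$ is the cardinality of the continuum.

For a probability measure $\nu\in\cR$, regard $L_1(\nu)$ as a band in $\cR$. By Rokhlin's description of conditional measures \cite{R}, there are measurable sets $A_0,A_1,\ldots\subset\T$ such that
\begin{equation}\label{rokhlin}
L_1(\nu)\cong\mathbf{1}_{A_0}\mathcal{Q}\oplus\bigoplus_{n\ge1}\mathbf{1}_{A_n}\mathcal{P},
\end{equation}
where the indicators act in the first variable. Explicitly, write $\nu_s=\nu_s^c+\sum_na_n(s)\delta_{u_n(s)}$, with $\nu_s^c$ atomless and the distinct atoms enumerated measurably. Let $q_s$ be the quantile function of the normalisation of $\nu_s^c$. Then \eqref{rokhlin} sends $\phi$ to the functions $\|\nu_s^c\|\phi(s,q_s(t))$ and $a_n(s)\phi(s,u_n(s))$.

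For a probability measure $\kappa$ on $\T$, let $\nu^\kappa$ be the image of $\lambda\otimes\kappa$ under $(s,t)\mapsto(s,s+t)$. Both of its marginals equal $\lambda$, so $\nu^\kappa\in\cR_0$. We have $L_1(\nu^\kappa)\cong\mathcal{P}$ if $\kappa$ is a Dirac measure, and $L_1(\nu^\kappa)\cong\mathcal{Q}$ if $\kappa$ is atomless. Mutually singular measures $\kappa$ give mutually singular measures $\nu^\kappa$.

Let $\kappa$ range over all Dirac measures and over $\mathfrak{c}$ mutually singular atomless probability measures. Extend the resulting family $(\nu^\kappa)$ to a maximal family of mutually singular probability measures in $\mathcal{B}$. It has $\mathfrak{c}$ members, and $\mathcal{B}$ is the $\ell_1$-sum of the corresponding spaces $L_1(\nu)$. By \eqref{rokhlin}, $\mathcal{B}$ is the sum of the right-hand side of \eqref{class} and at most $\mathfrak{c}$ further spaces of the form $\mathbf{1}_A\mathcal{P}$ or $\mathbf{1}_A\mathcal{Q}$. Shifting the coordinates over $A$ and fixing them outside $A$ shows that
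\[
\mathbf{1}_A\mathcal{P}\oplus\ell_1(\mathbb{N};\mathcal{P})\cong\ell_1(\mathbb{N};\mathcal{P}),
\]
and likewise for $\mathcal{Q}$. Since $\mathfrak{c}\cdot\aleph_0=\mathfrak{c}$, all the further summands are absorbed. This proves \eqref{class}.

Finally, let $M$ be an $\R$-tree. Then $S(x,y)$ is the whole arc from $x$ to $y$. By Lemma \ref{bottle}, $\delta_y-\delta_x$ lies in an $L$-summand $V_{xy}$ isometric to $L_1$. Take a maximal family of mutually disjoint $L$-summands of $\F(M)$ isometric to $L_1$. Their $\ell_1$-sum is an $L$-summand; let $W$ be its complement. Since $L$-projections commute \cite[Theorem I.1.10]{HWW}, $W\neq\{0\}$ would imply that some $W\cap V_{xy}$ is a nonzero $L$-summand of $V_{xy}$. Such a summand is isometric to $L_1$, contradicting maximality.

So $\F(M)$ is an $\ell_1$-sum of copies of $L_1$. Hence $\Lip_0(M,L_1)$ is an $\ell_\infty$-sum of copies of $\cL(L_1)$, and it is a dual space.
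\end{Ex}

By Theorem \ref{dual} and Example \ref{ex2}, \emph{the answer to \textup{(Q2)} is positive for all $E$ if and only if $M$ is not an $\R$-tree.}

\end{document}
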